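\documentclass[12pt, leqno]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A finite criterion for $C^m$ solutions to systems of linear inequalities on $\mathbb R$, for every $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

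\maketitle

\begin{abstract}
Let $A$ be a fixed matrix of semialgebraic functions on the real line. For every $m\ge0$ we determine the data $f\in C^\infty$ for which the system
\[
A(x)F(x)\le f(x)
\]
has a $C^m$ solution. They are the data for which finitely many linear difference operators, with semialgebraic coefficients, have nonnegative lower limits as their nodes come together. A $C^\infty$ solution exists as soon as there is a $C^m$ solution for every $m$. Jiang and Luli obtained a pointwise differential criterion for $m\le2$, and for all $m$ when $f$ is Nash, and they gave one matrix for which no such criterion exists when $m\ge3$. We decide this question for every matrix: for $m\ge3$ a pointwise criterion exists if and only if the cone of nonnegative linear relations among the rows of $A(x)$ is simplicial for all but finitely many $x$. We also show that the number of nodes must grow with the number of unknowns, even if derivatives of all orders are allowed.
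\end{abstract}

\section{Introduction}

Let $M,N\ge1$, and let $A=(A_{ij})$ be an $N\times M$ matrix of semialgebraic functions on $\R$ (see \cite{BCR}). For a datum $f\in C^\infty(\R,\R^N)$, consider the system
\begin{equation}\label{eq:system}
\sum_{j=1}^M A_{ij}(x)F_j(x)\le f_i(x),\qquad x\in\R,\quad i=1,\dots,N.
\end{equation}
We call $f$ \emph{$C^m$ solvable} if \eqref{eq:system} has a solution $F\in C^m(\R,\R^M)$. No growth conditions are imposed. Luli and O'Neill \cite{LO} asked for a description of the $C^m$ solvable data.

Theorem~\ref{thm:main} below gives such a description for every $m$, every $A$, and all smooth data. Theorem~\ref{thm:class} identifies the pairs $(A,m)$ for which it can be replaced by a pointwise differential criterion.

For systems of equations, in any dimension, Fefferman and Luli \cite{FL} proved that the solvable data are the solutions of finitely many linear differential equations with semialgebraic coefficients. The analogue for inequalities is false in dimension two \cite{LO}. On the line, let us call a \emph{finite differential criterion} a finite semialgebraic partition of $\R$ together with, on each cell, a Boolean combination of finitely many sign conditions on expressions $\sum_{i,r}a_{ir}(x)f_i^{(r)}(x)$ with semialgebraic coefficients. The conditions are to hold at every point of the cell. The closest earlier results are due to Jiang and Luli.

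\begin{theorem}[\cite{JL1,JL2}]\label{thm:JL}
For $m\le2$, a finite differential criterion characterizes the $C^m$ solvable data. For every finite $m$, a finite differential criterion characterizes the $C^m$ solvable Nash data. For $A=(-1,1,-1,1)^T$ and $m\ge3$, no pointwise condition on the jets of $f$ characterizes the $C^m$ solvable smooth data.
\end{theorem}

The first and last statements rest on work of Nagel and Rudin \cite{NR}. For $m\ge3$ and smooth data, one is left with the general selection theorem of Jiang, Luli and O'Neill \cite{JLO}, which extends Fefferman's solution of Whitney's problem \cite{Fef}. It calls for up to $2(m+1)M+1$ successive Glaeser refinements of a bundle of convex sets of jets, each refinement being a limit of the previous one.

Our main result uses finitely many linear operators and a single limit. For a function $\Phi$ of $\bx=(x_1,\dots,x_k)\in\R^k$ and a point $y\in\R$, put
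\[
\liminf_{\bx\to y}\Phi(\bx)=\lim_{\delta\downarrow0}\ \inf\{\Phi(\bx):\bx\in[y-\delta,y+\delta]^k\}.
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $A$ be an $N\times M$ semialgebraic matrix on $\R$, and let $m\ge0$ be an integer. There exist an integer $k=k(m,M)$ and finitely many operators
\[
L_\nu f(\bx)=\sum_{j=1}^k\sum_{i=1}^N a_{\nu ij}(\bx)\,f_i(x_j),\qquad \bx\in\R^k,
\]
whose coefficients $a_{\nu ij}\ge0$ are semialgebraic and depend only on $A$ and $m$, such that the following are equivalent for every $f\in C^\infty(\R,\R^N)$.
\begin{enumerate}
\item[(i)] $f$ is $C^m$ solvable.
\item[(ii)] $\liminf_{\bx\to y}L_\nu f(\bx)\ge0$ for every $\nu$ and every $y\in\R$.
\end{enumerate}
Moreover, $f$ is $C^\infty$ solvable if and only if it is $C^m$ solvable for every finite $m$.
\end{theorem}

An example shows what such conditions look like. Suppose that $F\in C^3(\R)$ satisfies
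\begin{equation}\label{eq:NRsystem}
\max\{l_1,l_2\}\le F\le\min\{h_1,h_2\}.
\end{equation}
For $x_0<\dots<x_4$, let $w_j=(x_4-x_0)/\prod_{i\ne j}(x_j-x_i)$. Then $\sum_jw_jF(x_j)$ is the difference of two third-order divided differences of $F$, so it tends to zero as the nodes tend to $y$. Since the $w_j$ alternate in sign,
\[
\liminf\Bigl(\sum_{j\text{ even}}w_j\,h_{i_j}(x_j)+\sum_{j\text{ odd}}w_j\,l_{i_j}(x_j)\Bigr)\ge0
\]
for every choice of $i_0,\dots,i_4\in\{1,2\}$. Theorem~\ref{thm:main} says that a suitable finite list of necessary conditions of this general form is always sufficient. In this respect it resembles Whitney's divided-difference criterion for extension from subsets of $\R$ \cite{Whitney}.

We next ask when several nodes are really needed. Let
\[
\Lambda(x)=\{\lambda\in[0,\infty)^N:A(x)^T\lambda=0\}.
\]
We call $A$ \emph{simplicial} if, for all but finitely many $x$, the cone $\Lambda(x)$ is generated by a linearly independent (possibly empty) set. This is automatic if $N-\operatorname{rank}A(x)\le2$ for all $x$, and it fails for \eqref{eq:NRsystem}.

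\begin{theorem}[Classification]\label{thm:class}
Let $A$ be a semialgebraic matrix on $\R$.
\begin{enumerate}
\item[(a)] For each finite $m$ there is a finite differential criterion $(D_m)$ that is necessary for $C^m$ solvability. If $A$ is simplicial, it is sufficient for all smooth data. For arbitrary $A$, it is sufficient for all real-analytic data.
\item[(b)] If $A$ is not simplicial, there is a smooth datum $f$ with no $C^{2,1}$ solution such that, at each point, $f$ has the Taylor series of some $C^\infty$ solvable datum.
\end{enumerate}
Consequently, for finite $m$, the $C^m$ solvable data are characterized by a finite differential criterion if and only if $m\le2$ or $A$ is simplicial.
\end{theorem}

The last sentence uses Theorem~\ref{thm:JL} for $m\le2$. One might still hope for a one-point criterion involving a limit or a uniform bound. The next result excludes this.

\begin{theorem}[Number of nodes]\label{thm:nodes}
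For each $M\ge2$ there exist a constant $(3M+1)\times M$ matrix and smooth data $f,f^1,\dots,f^M$ with the following properties. Each $f^j$ is $C^\infty$ solvable, and $f$ has no $C^{2,1}$ solution. For any $M-1$ points, there is a $j$ such that $f$ and $f^j$ have the same Taylor series at all of these points.
\end{theorem}

Hence $k(m,M)\ge M$ for $m\ge3$, even if the $L_\nu$ are replaced by arbitrary functions of the nodes and of the Taylor series of $f$ there. We do not determine the least possible $k$.

Here is the plan of the proof. The finiteness principle of Fefferman, Israel and Luli \cite{FIL} converts (ii) into local $C^{m-1,1}$ solutions whose $m$-th derivatives have small oscillation. These approximate solutions are unrelated to each other, and the main task is to obtain an exact one. We show that, after an orthogonal projection, an approximate solution can be moved to any jet that is admissible in the sense of \cite{JL1}. The loss in this step does not depend on the conditioning of $A(x)$. A covering lemma then lets us reduce the oscillation of a global solution by a fixed factor at a proportional cost in norm, and we iterate as in the proof of Michael's selection theorem \cite{Michael}.

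Regular intervals, admissible jets, the distance formula \eqref{eq:dist}, and Lemma~\ref{lem:finite} come from \cite{JL1}; we include short proofs valid for all $m$. The counterexamples place rescaled quadratics on disjoint bumps, following \cite{NR}. The role of simplicial cones has a finite-dimensional counterpart in the work of Fritz, Netzer and Thom \cite{FNT} and of Huber and Netzer \cite{HN} on matrix extensions of polyhedral cones.

Section~\ref{sec:2} sets up the linear algebra. Section~\ref{sec:3} treats one-sided limits and the change of jet. Section~\ref{sec:4} passes from approximate to exact solutions. Section~\ref{sec:5} proves Theorem~\ref{thm:main}, and Section~\ref{sec:6} proves Theorems~\ref{thm:class} and~\ref{thm:nodes}.

\section{Regular intervals and admissible jets}\label{sec:2}

Throughout, $f$ is smooth, $|\cdot|$ is the maximum norm, and distances are taken in that norm. We write $\cP^m$ for the $\R^M$-valued polynomials of degree at most $m$, and $J^m_y$ for the Taylor polynomial at $y$. A function is $C^{m-1,1}$ if its derivative of order $m-1$ is locally Lipschitz. We put $\|F\|_m=\max_{r\le m}\esssup_\R|F^{(r)}|$ and $B(y,r)=(y-r,y+r)$. Fix $\phi\in C_c^\infty((-1,1))$ with $0\le\phi\le1$ and $\phi=1$ on $[-\frac12,\frac12]$.

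For $I\subset\{1,\dots,N\}$, let $A_I$ and $f_I$ consist of the rows in $I$. Let $A_I^\dagger$ be the Moore--Penrose inverse of $A_I$. Then $\Pi_I=A_I^\dagger A_I$ is the orthogonal projection onto the span of these rows, and $A_I\Pi_I=A_I$.

Set $K_f(x)=\{v\in\R^M:A(x)v\le f(x)\}$. We call $f$ \emph{feasible} if $K_f(x)\ne\varnothing$ for all $x$. Since these sets are convex, local solutions can be glued by a smooth partition of unity. If all the pieces defined at $y$ have the same jet there, the glued solution has that jet.

\subsection{Circuits and linear programming}

A \emph{circuit} of a matrix $B$ is a vector $\lambda\ge0$ with $B^T\lambda=0$ and $\sum_i\lambda_i=1$ whose support is minimal among such vectors. We use the following standard facts (see \cite{Schrijver}), which hold over every ordered field. A circuit spans the space of linear relations among the rows in its support, and is given by Cramer's rule. The signs of the minors of $B$ determine which sets are supports of circuits. Every $\lambda\ge0$ with $B^T\lambda=0$ is a nonnegative combination of circuits. By Farkas' lemma, $Bw\le b$ is solvable if and only if $\lambda\cdot b\ge0$ for every circuit $\lambda$.

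\begin{lemma}[Parametric linear programming]\label{lem:LP}
Let the matrix $B(z)$ and the vector $c(z)\ge0$ be semialgebraic functions of a parameter $z$. There are finitely many semialgebraic vectors $\mu_\nu(z)\ge0$ with the following property. Suppose that the system $B(z)w\le b+\tau c(z)$ is solvable in $w$ for some $\tau$. Then it is solvable for a given $\tau\ge0$ if and only if $\mu_\nu(z)\cdot b\ge-\tau$ for all $\nu$.
\end{lemma}

\begin{proof}
For each set $T$ of rows, let $\lambda_T(z)$ be the circuit of $B(z)$ with support $T$, or $0$ if there is none. This is a semialgebraic function. The system is solvable exactly when $\lambda_T\cdot b+\tau\lambda_T\cdot c\ge0$ for all $T$. The conditions with $\lambda_T\cdot c=0$ do not involve $\tau$, so they hold by hypothesis. Take $\mu_T=\lambda_T/(\lambda_T\cdot c)$ where $\lambda_T\cdot c>0$, and $\mu_T=0$ elsewhere.
\end{proof}

Apply the lemma to the system $A(x)w\le f(x)-A(x)p$, $|w|\le\tau$. We obtain finitely many semialgebraic $\mu_\alpha(x)\in[0,\infty)^N$, depending only on $A$, such that
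\begin{equation}\label{eq:dist}
\dist(p,K_f(x))=\max_\alpha\bigl[\mu_\alpha(x)\cdot(A(x)p-f(x))\bigr]_+
\qquad\text{whenever }K_f(x)\ne\varnothing .
\end{equation}

\begin{definition}[Regular intervals]
Fix a finite set $\Sigma\subset\R$ such that, on each component of $\R\setminus\Sigma$, the following functions are real analytic and of constant sign (possibly zero): the minors of $A$, the components of the $\mu_\alpha$, and the coefficients occurring in the Fourier--Motzkin elimination of $v$ from $A(x)v\le b$. The points of $\Sigma$ are \emph{exceptional}. The other points, and the components of $\R\setminus\Sigma$, are \emph{regular}.
\end{definition}

On a regular interval, the circuits of $A(x)$ have constant supports and each $A_I(x)$ has constant rank. Hence the circuits, $A_I^\dagger$, and $\Pi_I$ are analytic semialgebraic functions there.

\subsection{Admissible jets}

\begin{definition}[Admissible jets]
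A polynomial $P\in\cP^m$ is an \emph{admissible $m$-jet at $y$} if $P(y)\in K_f(y)$ and $\dist(P(x),K_f(x))=o(|x-y|^m)$ as $x\to y$. Condition $(D_m)$ is that $f$ is feasible and has an admissible $m$-jet at each exceptional point.
\end{definition}

The $m$-jets of a $C^m$ solution are admissible, so $(D_m)$ is necessary for $C^m$ solvability. If $f$ is feasible and $y$ is regular, then \eqref{eq:dist} shows that
\begin{equation}\label{eq:rowwise}
[AP-f]_+=o(|x-y|^m)\quad\Longrightarrow\quad P\text{ is admissible at }y.
\end{equation}

\begin{lemma}[Jets at regular points]\label{lem:regularjet}
A feasible datum has an admissible $m$-jet at every regular point $y$.
\end{lemma}

\begin{proof}
Let $t=x-y$. For $g\in\R[[t]]$, write $g\succeq0$ if $g=0$ or if its leading term has even degree and positive coefficient. The Taylor series of a nonnegative smooth function is $\succeq0$. By \eqref{eq:rowwise}, it suffices to solve $Au\preceq f$ with $u\in\R[[t]]^M$, where $A$ and $f$ stand for their Taylor series, and then to truncate $u$.

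We induct on the number of unknowns, the case of no unknowns being clear. Eliminate the last unknown. The projected system is pointwise feasible, so it has a formal solution. After substituting that solution, we must find $u_M$ with $l_j\preceq u_M\preceq h_i$, given finitely many series with $l_j\preceq h_i$ for all $i,j$. If one family is empty, a suitable constant works. Otherwise, choose $i_0,j_0$ so that the order $d$ of $h_{i_0}-l_{j_0}$ is maximal, and translate so that $l_{j_0}=0$. If $d=\infty$, take $u_M=0$.

If $d<\infty$, then $d$ is even and every $h_i$ has order at most $d$. When $h_i$ has order $d$ and $l_j$ has order at least $d$, the maximality of $d$ shows that the coefficient of $t^d$ in $h_i$ strictly exceeds that in $l_j$. Choose $\theta$ strictly between these two sets of coefficients, and take $u_M=\theta t^d$. The bounds of order less than $d$ also hold, because $h_i\succeq0$ and $h_{i_0}-l_j\succeq0$.
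\end{proof}

\section{One-sided limits and change of jet}\label{sec:3}

Let $\cR$ be the ring of germs, as $t\downarrow0$, of the functions $t^{-K}\psi(t^{1/q})$, where $\psi\in C^\infty(\R)$ and $K\ge0$, $q\ge1$ are integers. It is closed under differentiation. By Puiseux's theorem \cite{BPR}, it contains every semialgebraic germ, with $\psi$ analytic near $0$.

Taylor expansion gives a ring homomorphism $g\mapsto\hat g$ from $\cR$ to the field $\F$ of formal real Puiseux series. It is onto, by Borel's theorem. We order $\F$ by the sign of the leading coefficient. We call any function \emph{flat} if it is $O(t^n)$ for every $n$; thus $g\in\cR$ is flat exactly when $\hat g=0$. Expansions can be differentiated term by term, so for $g\in\cR$:
\begin{equation}\label{eq:R}
\begin{aligned}
g=O(t^\gamma)&\ \Longrightarrow\ g^{(r)}=O(t^{\gamma-r}) &&(r\ge0),\\
g=O(1)&\ \Longrightarrow\ g^{(r)}=o(t^{-r}) &&(r\ge1),\\
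|g|\le(\eps+o(1))t^m&\ \Longrightarrow\ |g^{(r)}|\le(m!\,\eps+o(1))t^{m-r} &&(0\le r\le m).
\end{aligned}
\end{equation}

\subsection{The finite-jet test}

\begin{lemma}[Finite description and power gain]\label{lem:finite}
Condition $(D_m)$ is a finite differential criterion. There is a rational $\eta>0$, depending only on $A$, such that if $f$ is feasible and $P$ is an admissible $m$-jet at $y$, then $\dist(P(x),K_f(x))=O(|x-y|^{m+\eta})$.
\end{lemma}

\begin{proof}
By Farkas' lemma, feasibility is a finite list of inequalities $\lambda_T(x)\cdot f(x)\ge0$. Assume that it holds. For $\beta=(\alpha,\pm)$, let $\Xi_\beta(P)\in\F$ be the expansion of
\[
\bigl(\mu_\alpha\cdot(AP-f)\bigr)(y\pm t).
\]
Its exponents lie in $\frac1q\mathbb Z\cap[-K,\infty)$, where $q$ and $K$ depend only on $A$. By \eqref{eq:dist}, $P$ is admissible if and only if $A(y)P(y)\le f(y)$ and each $\Xi_\beta(P)$ either has no term of exponent $\le m$ or has a negative leading coefficient. So $\eta=1/q$ works.

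The coefficients of exponent $\le m$ are linear forms in $P$ and $J_y^{m+K}f$. Put the resulting Boolean formula in disjunctive normal form, and remove the coefficients of $P$ by Fourier--Motzkin elimination. This gives finitely many linear sign conditions on $J_y^{m+K}f$ for each $y\in\Sigma$.
\end{proof}

\subsection{A normal form}

Fix $y\in\R$, regular or not. We work on the right of $y$ and regard all functions as functions of $t=x-y>0$. The left side is symmetric. Circuits are those of the regular interval immediately to the right of $y$.

\begin{lemma}[Reduction to flat data]\label{lem:normal}
Let $f$ be feasible, and let $P$ be an admissible $m$-jet at $y$. Let $I$ be the union of the supports of the circuits $\lambda$ for which $\lambda\cdot f$ is flat. There exists $u\in\cR^M$ such that $u-P=O(t^{m+\eta})$, the germ $g=f_I-A_Iu$ is flat, and the following hold.
\begin{enumerate}
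\item[(a)] If $E$ is flat and $A_IE\le g$, then $u+E$ is a solution for small $t>0$.
\item[(b)] If $G$ is a solution for small $t>0$, then $E=\Pi_I(G-u)$ is flat and $A_IE\le g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any system with a semialgebraic matrix and with right-hand side in $\cR$. If it is solvable for each small $t$, then its expansion is solvable over $\F$. Indeed, the minors of the matrix have the same signs as their expansions, so the circuits correspond, and a nonnegative germ has a nonnegative expansion. By Lemma~\ref{lem:finite}, this applies to the system $Av\le f$, $|v-P|\le Ct^{m+\eta}$. We get $v\in\F^M$ with $\hat Av\le\hat f$ such that $v-P$ has order at least $m+\eta$.

Let $\mathbf 1_{I^c}$ be the indicator vector of the complement of $I$. For large $n$, every circuit satisfies $\hat\lambda\cdot(\hat f-t^n\mathbf 1_{I^c})\ge0$: either $\hat\lambda\cdot\hat f>0$, or $\hat\lambda\cdot\hat f=0$ and $\supp\lambda\subset I$. So there is $v_0\in\F^M$ with $\hat Av_0\le\hat f-t^n\mathbf 1_{I^c}$. Choose $u\in\cR^M$ with $\hat u=(1-t^{n'})v+t^{n'}v_0$, where $n'$ is large. Then $u-P=O(t^{m+\eta})$ and $\hat A\hat u\le\hat f$. For $i\notin I$ and small $t$, we have $f_i-A_iu\ge\frac12t^{n+n'}$. Since $A$ grows at most like a power of $1/t$, this proves (a).

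Let $\lambda^*$ be the sum of the circuits for which $\lambda\cdot f$ is flat. Its support is $I$, its nonzero components are bounded below by a power of $t$, and $\lambda^*\cdot f$ is flat. From $\hat\lambda^*\cdot(\hat f-\hat A\hat u)=0$ we get $\hat g=0$. If $G$ is a solution, then $s=f_I-A_IG$ is nonnegative and $\lambda^*_I\cdot s=\lambda^*\cdot f$, so $s$ is flat. Hence $E=A_I^\dagger(g-s)$ is flat, and $A_IE=A_I(G-u)=g-s\le g$.
\end{proof}

\begin{proposition}[Change of jet]\label{prop:change}
Let $m\ge1$ and $\eps>0$. Let $f$ be feasible, and let $P$ be an admissible $m$-jet at $y$. Suppose that $G$ is a $C^{m-1,1}$ solution near $y$ with $|G^{(m)}-v|\le\eps$ almost everywhere, for some $v\in\R^M$. Then there is a $C^{m-1,1}$ solution $H$ near $y$ with
\[
J_y^{m-1}H=J_y^{m-1}P,\qquad |H^{(m)}-P^{(m)}|\le C\eps\quad\text{a.e.},
\]
where $C$ depends only on $m$ and $M$.
\end{proposition}

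\begin{proof}
Let $Q\in\cP^m$ satisfy $J^{m-1}_yQ=J_y^{m-1}G$ and $Q^{(m)}=v$. Then $|(G-Q)^{(r)}|\le\eps|t|^{m-r}$ for $r\le m$. On the right of $y$, put $H=u+\Pi_I(G-u)$. This is a solution by Lemma~\ref{lem:normal}, and
\[
H-P=(u-P)+\Pi_I(G-Q)+\Pi_I(Q-u).
\]
We estimate the derivatives of order $r\le m$ using \eqref{eq:R}. Those of the first term are $o(t^{m-r})$. The projection $\Pi_I$ is semialgebraic and has norm at most $\sqrt M$, so those of the second term are at most $(\sqrt M\eps+o(1))t^{m-r}$. The third term lies in $\cR^M$, and its sum with the second is flat. So it is at most $(\sqrt M\eps+o(1))t^m$, and its derivatives are at most $(m!\sqrt M\eps+o(1))t^{m-r}$.

Thus $|(H-P)^{(r)}|\le C\eps t^{m-r}$ for small $t>0$. Define $H$ in the same way on the left, and put $H(y)=P(y)\in K_f(y)$.
\end{proof}

\section{From approximate to exact solutions}\label{sec:4}

In this section $m\ge1$. We call $f$ \emph{approximately $C^m$ solvable} if, for every $y\in\R$ and $\eps>0$, there are $v\in\R^M$ and a $C^{m-1,1}$ solution $G$ near $y$ with $|G^{(m)}-v|\le\eps$ almost everywhere.

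\begin{theorem}[Exact solutions]\label{thm:exact}
Let $f$ be approximately $C^m$ solvable, and let $P_y$ be an admissible $m$-jet at each $y\in\Sigma$. Then there is a $C^m$ solution $F$ with $J^m_yF=P_y$ for all $y\in\Sigma$.
\end{theorem}

For $F\in C^{m-1,1}$ and $v\in\R^M$, put
\[
\omega_F(y;v)=\lim_{\delta\downarrow0}\ \esssup_{B(y,\delta)}|F^{(m)}-v|.
\]

\subsection{Saturated solutions}

Let $F$ be a $C^{m-1,1}$ solution, and let $y$ be regular. Put
\[
I(F,y)=\{i:J_y^{m-1}(f_i-A_iF)=0\}.
\]
Since $f_i-A_iF\ge0$, we have $i\notin I(F,y)$ exactly when $f_i-A_iF\ge c|x-y|^{m-1}$ near $y$ for some $c>0$. We call $F$ \emph{saturated} if, for every regular $y$, the set $I(F,y)$ is the support of an element of $\Lambda(y)$. We need this notion only for odd $m$, where $(x-y)^m$ changes sign.

\begin{lemma}[Saturation]\label{lem:sat}
Let $m$ be odd, and let $\mathcal X$ be $C^{m-1,1}$ or $C^m$. Given a solution $F\in\mathcal X$ and $\eps>0$, there is a saturated solution $\tilde F\in\mathcal X$ with $\|\tilde F-F\|_m\le\eps$. At the exceptional points, $\tilde F$ and $F$ have the same $(m-1)$-jets, and the same $m$-jets if $\mathcal X=C^m$.
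\end{lemma}

\begin{proof}
Let $\mathcal U$ be the set of solutions $G\in\mathcal X$ for which $G-F$ has compact support in $\R\setminus\Sigma$. The sets $O_i(G)=\{y\notin\Sigma:i\notin I(G,y)\}$ are open. By Lindel\"of's theorem, there is a sequence $G_n\in\mathcal U$ such that $\bigcup_nO_i(G_n)=\bigcup_{G\in\mathcal U}O_i(G)$ for each $i$. Put
\[
\tilde F=F+\sum_n\theta_n(G_n-F),\qquad \theta_n>0,\quad\sum_n\theta_n\le1,\quad\sum_n\theta_n\|G_n-F\|_m\le\eps.
\]
This is a solution with the required jets, and $f-A\tilde F\ge\theta_n(f-AG_n)$ for each $n$. Any solution of class $\mathcal X$ near a regular point $y$ agrees near $y$ with an element of $\mathcal U$, by a cutoff. Hence $I(\tilde F,y)\subset I(G,y)$ for every such local solution $G$.

Suppose that $I=I(\tilde F,y)$ is not the support of an element of $\Lambda(y)$. By Stiemke's theorem of the alternative, there is $z$ with $A_I(y)z\le0$ and $A_I(y)z\ne0$. Let $I_0=\{i\in I:A_i(y)z=0\}$ and $z(x)=z-\Pi_{I_0}(x)z$. Then $z(y)=z$ and $A_{I_0}(x)z(x)=0$, while $A_i(x)z(x)<0$ near $y$ for $i\in I\setminus I_0$. Since $m-1$ is even,
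\[
G=\tilde F+\kappa(x-y)^{m-1}z(x)
\]
is a solution near $y$ for small $\kappa>0$, and $I(G,y)\subset I_0\subsetneq I$. This is a contradiction.
\end{proof}

Let $m$ be odd, let $F$ be saturated, and let $I=I(F,y)$. Near $y$ there is a smooth $\lambda(x)\in\Lambda(x)$ with support $I$, namely a sum of circuits. The function $\lambda\cdot f=\lambda\cdot(f-AF)$ is smooth and nonnegative, and its $(m-1)$-jet at $y$ is zero. As $m$ is odd, it is $O(|x-y|^{m+1})$. Therefore
\begin{equation}\label{eq:tight}
f_I-A_IG=O(|x-y|^{m+1})\qquad\text{for every solution $G$ near $y$.}
\end{equation}

\begin{lemma}[A nearby admissible jet]\label{lem:nearjet}
Let $F$ be a $C^{m-1,1}$ solution, saturated if $m$ is odd, and let $y$ be regular. There is an admissible $m$-jet $P$ at $y$ such that $J_y^{m-1}P=J_y^{m-1}F$ and $|P^{(m)}-v|\le\omega_F(y;v)$ for all $v$.
\end{lemma}

\begin{proof}
Let $t=x-y$ and $Q=J_y^{m-1}F$. By Taylor's formula, $F=Q+w(t)t^m/m!$ for $t>0$, where $w(t)$ is a weighted average of $F^{(m)}$ over $[y,y+t]$. Choose $t_n\downarrow0$ such that $w(t_n)$ converges, say to $w$, and put $P=Q+wt^m/m!$. Then $|w-v|\le\omega_F(y;v)$ for all $v$.

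If $i\notin I(F,y)$, then $f_i-A_iP$ has the same nonzero $(m-1)$-jet as $f_i-A_iF$, so it is nonnegative near $y$. If $i\in I(F,y)$, then $f_i-A_iP=\sigma_it^m+O(|t|^{m+1})$, where
\[
\sigma_i=\lim_{n\to\infty} t_n^{-m}(f_i-A_iF)(y+t_n)\ge0 .
\]
For odd $m$, \eqref{eq:tight} gives $\sigma_i=0$. In all cases $[AP-f]_+=O(|t|^{m+1})$, and \eqref{eq:rowwise} applies.
\end{proof}

\subsection{A covering lemma}

We shall have to glue local solutions that live on intervals of unrelated sizes. The next lemma provides weights for which the overlap is bounded. Its proof combines duality with the standard fact that a measure has many doubling intervals.

\begin{lemma}[Weighted covering]\label{lem:cover}
Let $X$ be a compact interval, and let $r:X\to(0,1]$ be any function. There are finitely many intervals $B_n=B(y_n,r_n)$, with $y_n\in X$ and $r_n\le r(y_n)$, and weights $\theta_n>0$, such that
\[
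\sum_n\theta_n\mathbf 1_{B_n}\le1\ \text{ on }\R,\qquad
\sum_n\theta_n\,\phi\Bigl(\frac{x-y_n}{r_n}\Bigr)\ge\frac1{10}\ \text{ on }X.
\]
\end{lemma}

\begin{proof}
Call $B(y,\rho)$ \emph{allowed} if $y\in X$ and $\rho\le r(y)$. Let $\mathcal W\subset C(X)$ be the convex hull of the sums $\sum_n\phi((x-y_n)/r_n)$ over finite disjoint families of allowed intervals. It suffices to find an element of $\mathcal W$ that exceeds $1/10$ on $X$. If there is none, the Hahn--Banach theorem gives a probability measure $\sigma$ on $X$ with $\int\Phi\,d\sigma\le1/10$ for all $\Phi\in\mathcal W$.

Recall that a finite family of open intervals has a subfamily with the same union that splits into two disjoint families. Call an allowed interval $B(y,\rho)$ \emph{good} if $\sigma(B(y,\rho))\le4\sigma(B(y,\rho/2))$. Let $Z$ be the compact set of points of $X$ that lie in no good interval. For $y\in Z$, iteration gives $\sigma(B(y,\rho))=O(\rho^2)$ as $\rho\downarrow0$. So, for any $\eps>0$, we can cover $Z$ by finitely many allowed intervals $B$, with overlap at most two, such that $\sigma(B)\le\eps|B|$. This gives $\sigma(Z)\le2\eps(|X|+2)$, and so $\sigma(Z)=0$.

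It follows that finitely many good intervals cover a set of measure greater than $0.9$. A disjoint subfamily then has measure greater than $0.45$. Its sum $\Phi$ satisfies $\int\Phi\,d\sigma>0.45/4>1/10$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

Approximate solvability implies that $f$ is feasible. By a partition of unity, it suffices to find, for each compact interval $X$, a solution that is $C^m$ on the interior of $X$ and has the prescribed jets there.

Let $\cS$ be the set of $C^{m-1,1}$ solutions on $\R$ with $J_y^{m-1}F=J_y^{m-1}P_y$ for all $y\in\Sigma$. It is nonempty, by Proposition~\ref{prop:change} and a partition of unity. For $F\in\cS$, define
\[
\omega_F(y)=\begin{cases}\min_v\omega_F(y;v)&\text{if }y\notin\Sigma,\\ \omega_F(y;P_y^{(m)})&\text{if }y\in\Sigma,\end{cases}
\qquad \omega(F)=\sup_{y\in X}\omega_F(y)<\infty .
\]
We claim that, with $C$ depending only on $m$,
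\begin{equation}\label{eq:step}
F\in\cS,\ \ \omega(F)<\eps\quad\Longrightarrow\quad
\exists F^*\in\cS:\ \ \omega(F^*)<\tfrac{19}{20}\eps,\ \ \|F^*-F\|_m\le C\eps .
\end{equation}

If $m$ is odd, Lemma~\ref{lem:sat} lets us assume that $F$ is saturated. At each $y\in X$ there is an admissible jet $P$ with $J^{m-1}_yP=J^{m-1}_yF$ and $\omega_F(y;P^{(m)})<2\eps$. Indeed, take $P=P_y$ if $y$ is exceptional, and use Lemma~\ref{lem:nearjet} otherwise. Approximate solvability and Proposition~\ref{prop:change} give a $C^{m-1,1}$ solution $H_y$ on some interval $B(y,r(y))$ with
\[
J_y^{m-1}H_y=J_y^{m-1}F,\qquad |H_y^{(m)}-P^{(m)}|\le\eps/4\quad\text{a.e.}
\]
Decrease $r(y)\le1$ so that this interval contains no exceptional point other than possibly $y$, and so that $|(H_y-F)^{(m)}|\le3\eps$ almost everywhere on it. Then
\begin{equation}\label{eq:close}
|(H_y-F)^{(j)}(x)|\le3\eps|x-y|^{m-j}\qquad(0\le j\le m).
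\end{equation}

Apply Lemma~\ref{lem:cover}. Write $\phi_n(x)=\phi((x-y_n)/r_n)$ and $\Phi=\sum_n\theta_n\phi_n$, and put
\[
F^*=F+\sum_n\theta_n\phi_n\,(H_{y_n}-F).
\]
Since $0\le\Phi\le1$, this is a solution. An interval $B_n$ that contains an exceptional point is centered there, so $F^*\in\cS$. By \eqref{eq:close}, the derivatives of $\phi_n(H_{y_n}-F)$ through order $m$ are at most $C\eps\mathbf 1_{B_n}$. Hence $\|F^*-F\|_m\le C\eps$.

By Leibniz' rule,
\[
(F^*)^{(m)}=(1-\Phi)F^{(m)}+\sum_n\theta_n\phi_nH_{y_n}^{(m)}+R,
\]
where $R$ is continuous and vanishes on $\Sigma$. Therefore, for every $y\in X$,
\[
\omega_{F^*}(y)\le(1-\Phi(y))\,\eps+\Phi(y)\,\frac\eps4\le\frac{37}{40}\,\eps .
\]
This proves \eqref{eq:step}.

Iterating \eqref{eq:step} gives a sequence whose increments are summable in $\|\cdot\|_m$. Its limit $F$ lies in $\cS$ and has $\omega(F)=0$. So $F^{(m)}$ has an essential limit at every point of $X$, and this limit is $P_y^{(m)}$ at an exceptional point $y$. Thus $F$ is $C^m$ on the interior of $X$ and has the prescribed jets. \qed

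\section{Proof of Theorem \ref{thm:main}}\label{sec:5}

We use the following finiteness principle, in the case of the line.

\begin{theorem}[{\cite[Theorem 3(B)]{FIL}}]\label{thm:FIL}
For $m\ge1$ there are constants $k^\#$ and $C^\#$, depending only on $m$ and $M$, with the following property. Let $K(s)\subset\R^M$ be closed and convex for each $s\in\R$. Suppose that for each $S\subset\R$ with at most $k^\#$ points there is $E^S\in C^{m-1,1}(\R,\R^M)$ with $\|E^S\|_m\le1$ and $E^S(s)\in K(s)$ on $S$. Then there is $E\in C^{m-1,1}(\R,\R^M)$ with $\|E\|_m\le C^\#$ and $E(s)\in K(s)$ for all $s$.
\end{theorem}

\subsection{The operators}

Put $k^\#=1$ if $m=0$. Let $\ell=((m+1)M+1)k^\#$ and $k=\ell+2$. For $\bx\in\R^k$, write $y=x_{\ell+1}$ and $\rho=x_{\ell+2}-x_{\ell+1}$. Suppose that
\begin{equation}\label{eq:region}
0<\rho\le1,\qquad x_1,\dots,x_\ell\in[y-\rho,y+\rho].
\end{equation}
Given $\tau\ge0$, consider the following linear inequalities in the unknowns $P\in\cP^m$, $Q_j\in\cP^{m-1}$ and $v_j\in\R^M$, where $1\le j,j'\le\ell$. First,
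\begin{equation}\label{eq:LP1}
|P^{(r)}(y)|\le\tau/\rho\qquad(0\le r\le m).
\end{equation}
Second, if $m\ge1$, we require for $0\le r\le m-1$ that
\begin{equation}\label{eq:LP2}
\begin{gathered}
A(x_j)(P+Q_j)(x_j)\le f(x_j),\\
|Q_j^{(r)}(x_j)|\le\tau\rho^{m-r},\qquad
|(Q_j-Q_{j'})^{(r)}(x_j)|\le\tau|x_j-x_{j'}|^{m-r}.
\end{gathered}
\end{equation}
Third, if $y\in\Sigma$, we require, with $\eta$ as in Lemma~\ref{lem:finite}, that
\begin{equation}\label{eq:LP3}
A(x_j)v_j\le f(x_j),\qquad |v_j-P(x_j)|\le\tau|x_j-y|^{m+\eta/2}.
\end{equation}

If $f$ is feasible, this system is solvable for large $\tau$. To see this, choose $w(x)\in K_f(x)$ for each $x$, and take the constants $P=w(y)$, $Q_j=w(x_j)-w(y)$ and $v_j=w(x_j)$.

Apply Lemma~\ref{lem:LP}, separately for $y\in\Sigma$ and $y\notin\Sigma$. The entries of the vector $b$ are zeros and values $f_i(x_j)$. We obtain finitely many operators $L_\nu$ of the required form such that, for feasible $f$,
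\begin{equation}\label{eq:LPequiv}
\text{\eqref{eq:LP1}--\eqref{eq:LP3} is solvable}\quad\Longleftrightarrow\quad L_\nu f(\bx)\ge-\tau\ \text{ for all }\nu .
\end{equation}
Set their coefficients equal to zero outside the region \eqref{eq:region}. Finally, add to the list the operators $\lambda_T(x_1)\cdot f(x_1)$, where $\lambda_T(x)$ is the circuit of $A(x)$ with support $T$, or $0$ if there is none. For these added operators, (ii) is equivalent to feasibility.

\subsection{Necessity}

Let $F$ be a $C^m$ solution, and let $y$ range over a compact set. Take $P=J_y^mF$ and $Q_j=J^{m-1}_{x_j}(F-P)$. Then \eqref{eq:LP1} holds with $\tau=O(\rho)$. By Taylor's theorem, \eqref{eq:LP2} holds with $\tau=\sup_{B(y,\rho)}|F^{(m)}-F^{(m)}(y)|$. At each of the finitely many exceptional points, $P$ is admissible, so Lemma~\ref{lem:finite} gives \eqref{eq:LP3} with $\tau=O(\rho^{\eta/2})$. These three values of $\tau$ tend to zero uniformly as $\rho\to0$. Thus (ii) follows from \eqref{eq:LPequiv}.

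\subsection{Sufficiency}

Assume (ii). Then $f$ is feasible. Fix $y\in\R$ and $\eps>0$. By \eqref{eq:LPequiv}, there is $\rho\in(0,1]$ such that \eqref{eq:LP1}--\eqref{eq:LP3} is solvable with $\tau=\eps$ for all $x_1,\dots,x_\ell\in[y-\rho,y+\rho]$.

For $S\subset[y-\rho,y+\rho]$ with at most $k^\#$ points, let $\Gamma(S)$ be the set of $P$ that satisfy \eqref{eq:LP1} and for which the remaining inequalities can be solved at the points of $S$, all with $\tau=\eps$. This is a compact convex polyhedron in $\cP^m$, which has dimension $(m+1)M$. By the choice of $\ell$, any $(m+1)M+1$ of these sets meet. By Helly's theorem, some $P$ belongs to all of them. If $y\in\Sigma$, then \eqref{eq:LP3} shows that $P$ is admissible at $y$. Hence $(D_m)$ holds.

Let $m=0$. Assign $K_f(x)$ to each regular point, and one admissible value to each exceptional point. By \eqref{eq:dist} and admissibility, this set-valued map is lower semicontinuous. Its values are nonempty, closed and convex, so it has a continuous selection \cite{Michael}.

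Let $m\ge1$. Define
\[
K(s)=\frac{K_f(y+\rho s)-P(y+\rho s)}{\eps\rho^m}\quad(|s|\le1),\qquad K(s)=\R^M\quad(|s|>1).
\]
Take at most $k^\#$ points of $[-1,1]$. By \eqref{eq:LP2}, the polynomials $Q_j(y+\rho s)/(\eps\rho^m)$ take values in $K$ at these points and satisfy Whitney's compatibility conditions with constant $1$. By Whitney's extension theorem \cite[Chapter VI]{Stein}, they are the jets of a function of norm at most $C(m)$. Theorem~\ref{thm:FIL}, applied to $K/C(m)$, gives a selection $E$ of $K$ with $\|E\|_m\le C(m,M)$. Then
\[
G(x)=P(x)+\eps\rho^mE\bigl((x-y)/\rho\bigr)
\]
is a solution on $B(y,\rho)$ with $|G^{(m)}-P^{(m)}|\le C(m,M)\eps$. So $f$ is approximately $C^m$ solvable, and Theorem~\ref{thm:exact} gives (i).

\subsection{\texorpdfstring{$C^\infty$}{Smooth} solutions}

Assume that $f$ is $C^m$ solvable for every finite $m$. We construct a smooth solution by two arguments of Mittag-Leffler type.

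\medskip\noindent\textbf{Step 1.} \emph{At each $y\in\Sigma$ there is a power series all of whose truncations are admissible.}

The series $\Xi_\beta(P)$ from the proof of Lemma~\ref{lem:finite} make sense for $P\in\R[[x-y]]^M$. Each of their coefficients is an affine function of finitely many coefficients of $P$. By Borel's theorem and \eqref{eq:dist}, it suffices to find $P$ with $P(y)\in K_f(y)$ and $\Xi_\beta(P)\le0$ for all $\beta$.

Let $P_m$ be an admissible $m$-jet for each $m$. Along a subsequence, for each $\beta$, the order of $\Xi_\beta(P_m)$ is either finite and constant or tends to infinity. For $\beta$ of the first kind, the leading coefficient is negative when $m$ is large. There is an $r$ such that, for all these $\beta$, the terms up to that constant order depend only on the $r$-jet of $P$.

Let $V_n$ be the affine space of series $P$ such that $\Xi_\beta(P)$ has order greater than $n$ for all $\beta$ of the second kind. It contains $P_m$ for large $m$ in the subsequence. For fixed $j$, the spaces of $j$-jets of elements of $V_n$ are nonempty, finite-dimensional, and decreasing in $n$. So they stabilize to an affine space $V^j$, and truncation maps $V^{j+1}$ onto $V^j$. For large $m$, the $r$-jet of $P_m$ lies in $V^r$. Extend it to a series $P$ whose $j$-jet lies in $V^j$ for every $j$. Then $P$ lies in every $V_n$, and it has the required properties.

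\medskip
Fix such a series at each exceptional point. Let $\cS^m$ be the set of $C^m$ solutions whose $m$-jets on $\Sigma$ are the truncations of these series. It is nonempty by Theorem~\ref{thm:exact}.

\medskip\noindent\textbf{Step 2.} \emph{Let $m$ be odd, and let $X$ be a compact interval. Every $F\in\cS^m$ is a limit, in $C^{m-1}(X)$, of elements of $\cS^{m+2}$.}

By Lemma~\ref{lem:sat}, we may assume that $F$ is saturated. Fix $G\in\cS^{m+2}$. For each $y\in X$ there is a $C^{m+2}$ solution $H_y$ near $y$ with $J^m_yH_y=J^m_yF$. If $y\in\Sigma$, take $H_y=G$. Otherwise, let $I=I(F,y)$ and $P=J^m_yF$, and take
\[
H_y=P+\Pi_I(G-P).
\]
Applying \eqref{eq:tight} to $F$ and to $G$ gives $A_I(G-P)=o(|x-y|^m)$, so $J_y^mH_y=P$. The rows in $I$ hold because $A_IH_y=A_IG$. The other rows hold near $y$ because $f_i-A_iH_y$ has the same nonzero $(m-1)$-jet as $f_i-A_iF$.

Let $0<\eps<1$. Choose $r(y)\le\eps$ so that $B(y,2r(y))$ contains no exceptional point other than possibly $y$, and so that $|(H_y-F)^{(j)}|\le|x-y|^{m-j}$ there for $j\le m$. By Vitali's covering lemma, $X$ is covered by finitely many intervals $B(y_n,r_n)$, with $r_n=r(y_n)$ and $r_1\ge r_2\ge\cdots$, such that the intervals $B(y_n,r_n/3)$ are disjoint. Put
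\[
\phi_n(x)=\phi\Bigl(\frac{x-y_n}{2r_n}\Bigr),\qquad \chi_n=\phi_n\prod_{l<n}(1-\phi_l),\qquad
F^*=G+\sum_n\chi_n(H_{y_n}-G).
\]
Then $0\le\sum_n\chi_n\le1$, and the sum equals $1$ near $X$. The function $F^*$ agrees with $G$ near $\Sigma$, so $F^*\in\cS^{m+2}$.

A given point lies in the supports of boundedly many $\phi_n$ with $r_n$ in a given dyadic range. Summing a geometric series gives $\sum_{l\le n}|\phi_l^{(j)}|\le Cr_n^{-j}$ for $1\le j\le m$, and hence $|\chi_n^{(j)}|\le Cr_n^{-j}$. On $X$ we have $F^*-F=\sum_n\chi_n(H_{y_n}-F)$. So, for $j\le m-1$,
\[
|(F^*-F)^{(j)}|\le C\sum_nr_n^{m-j}\,\mathbf 1_{\supp\phi_n}\le C\eps\quad\text{on }X,
\]
where $C$ depends only on $m$.

\medskip\noindent\textbf{Step 3.} For odd $m$, choose $F_m\in\cS^m$ successively so that $F_{m+2}-F_m$ has norm at most $2^{-m}$ in $C^{m-1}([-m,m])$. The sequence converges locally uniformly with all derivatives, and its limit is a $C^\infty$ solution. This completes the proof of Theorem~\ref{thm:main}. \qed

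\section{Sharpness: pointwise criteria and the number of nodes}\label{sec:6}

\subsection{Simplicial matrices}

A \emph{private row} of a circuit is an index in its support that lies in the support of no other circuit. Put
\[
Z_I(x)=\{\xi\in\R^N:A(x)^T\xi=0,\ \supp\xi\subset I\}.
\]

\begin{lemma}[Private rows]\label{lem:private}
Fix $x$. The cone $\Lambda(x)$ is simplicial if and only if every circuit has a private row. If it is not simplicial, there are supports $I,I'$ of elements of $\Lambda(x)$ with $Z_{I\cup I'}\ne Z_I+Z_{I'}$.
\end{lemma}

\begin{proof}
The circuits span the extreme rays of $\Lambda(x)$, so the cone is simplicial exactly when they are linearly independent. Private rows clearly force independence. Conversely, if $\lambda_1$ has no private row, then $\sum_{l\ne1}\lambda_l-\eps\lambda_1\in\Lambda(x)$ for small $\eps>0$. Writing this vector as a nonnegative combination of circuits gives a linear dependence.

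Suppose that $Z_{I\cup I'}=Z_I+Z_{I'}$ for all supports $I,I'$. Let $\lambda_1,\dots,\lambda_d$ be a maximal independent family of circuits, and let $I_j=\bigcup_{l\ne j}\supp\lambda_l$, with $l\le d$. By induction, $Z_{I_j}$ is the span of the $\lambda_l$ with $l\ne j$. It does not contain $\lambda_j$, so $\supp\lambda_j$ contains an index outside $I_j$. Every circuit is a linear combination of $\lambda_1,\dots,\lambda_d$, and these indices show that the coefficients are nonnegative. By minimality of its support, the circuit is one of the $\lambda_j$. So the cone is simplicial.
\end{proof}

In particular, on a regular interval, $\Lambda(x)$ is simplicial at every point or at none.

\begin{proof}[Proof of Theorem \ref{thm:class}(a)]
By Lemma~\ref{lem:finite}, only sufficiency remains. Assume $(D_m)$, and fix $y\in\R$. By Lemma~\ref{lem:regularjet} there is an admissible $m$-jet $P$ at $y$. On one side of $y$, take $I$, $u$ and $g$ from Lemma~\ref{lem:normal}. Let $\lambda_1,\dots,\lambda_d$ be the circuits supported in $I$. Each germ $\lambda_l\cdot f=(\lambda_l)_I\cdot g$ is flat and nonnegative.

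If $f$ is real analytic, these germs are convergent Puiseux series, so they vanish identically. In this case put $s=0$. If $A$ is simplicial, let $i(l)$ be a private row of $\lambda_l$, and put
\[
s=\sum_{l=1}^d\frac{\lambda_l\cdot f}{\lambda_{l,i(l)}}\,e_{i(l)}\in\cR^I,
\]
where the $e_i$ are the coordinate vectors. In both cases $s$ is flat and nonnegative, and $g-s$ is orthogonal to every $(\lambda_l)_I$.

The vectors $(\lambda_l)_I$ span $\ker A_I^T$, because their sum has positive components. Hence $g-s$ lies in the range of $A_I$. So $E=A_I^\dagger(g-s)\in\cR^M$ is flat and satisfies $A_IE\le g$. By Lemma~\ref{lem:normal}(a), $u+E$ is a solution on this side of $y$. By \eqref{eq:R}, it is $C^m$ up to $y$ with jet $P$. The two sides join to a $C^m$ solution near $y$, and a partition of unity finishes the proof.
\end{proof}

For analytic data, the proof used only that each germ $\lambda\cdot f$ is either zero or not flat. The criterion $(D_m)$ is therefore sufficient for all smooth data with this property.

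\subsection{Matrices that are not simplicial}

In both constructions below, let
\[
x_n=2^{-n},\qquad c_n=2^{-n^2},\qquad \psi_n(x)=\phi\bigl(2^{n+2}(x-x_n)\bigr).
\]
The $\psi_n$ have disjoint supports, and $\psi_n=1$ for $|x-x_n|\le2^{-n-3}$. Sums run over all sufficiently large $n$, and in the $n$-th term $t$ stands for $x-x_n$. If the functions $q_n$ are bounded in every $C^r$ norm near $0$, then $\sum_nc_n\psi_nq_n$ is smooth and has zero Taylor series at $0$.

\begin{proof}[Proof of Theorem \ref{thm:class}(b)]
After a translation, $0$ is a regular point and $\Lambda(0)$ is not simplicial. Take $I,I'$ as in Lemma~\ref{lem:private}. Near $0$, choose smooth vectors $\lambda(x),\tilde\lambda(x)\in\Lambda(x)$ with supports $I$ and $I'$. The spaces $Z_I$, $Z_{I'}$, $Z_{I\cup I'}$ and $Z_I\cap Z_{I'}=Z_{I\cap I'}$ have constant dimension. So there is a smooth $\xi(x)\in Z_{I\cup I'}(x)$, with $\xi\cdot\xi=1$, that is orthogonal to $Z_I(x)+Z_{I'}(x)$.

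Put $z=A_I^\dagger\xi_I$ and $\tilde z=A_{I'}^\dagger\xi_{I'}$. Then $\xi-Az$ vanishes in the rows of $I$, and $\xi-A\tilde z$ vanishes in the rows of $I'$. Let $C_1$ bound both vectors near $0$, and put $a=C_1\mathbf 1_{I^c}$ and $\tilde a=C_1\mathbf 1_{(I')^c}$. With $\eps_n=c_n^4$, define
\[
f=\sum_nc_n\psi_nq_n,\qquad q_n=t^2a+\eps_n^2\tilde a+2\eps_nt\,\xi(x).
\]

Let $\tau=2\eps_nt/(t^2+\eps_n^2)\in[-1,1]$ and $G_n=\tau(t^2z+\eps_n^2\tilde z)$. Then
\[
q_n-AG_n=t^2\bigl(a+\tau(\xi-Az)\bigr)+\eps_n^2\bigl(\tilde a+\tau(\xi-A\tilde z)\bigr)\ge0 .
\]
So each datum $c_n\psi_nq_n$ has the smooth solution $c_n\psi_nG_n$. At every point, $f$ has the Taylor series of one of these data or of the zero datum.

Suppose that $F$ is a $C^{2,1}$ solution, and let $s=f-AF\ge0$. Where $\psi_n=1$, we have
\[
\lambda\cdot s=c_n\eps_n^2\,\lambda\cdot\tilde a,\qquad
\tilde\lambda\cdot s=c_nt^2\,\tilde\lambda\cdot a,\qquad
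\xi\cdot s=c_n\bigl(t^2\xi\cdot a+\eps_n^2\xi\cdot\tilde a+2\eps_nt\bigr).
\]
The second identity gives $s_i(x_n)=s_i'(x_n)=0$ for $i\in I'$. The first gives $s_i=O(c_n^9)$ on this set for $i\in I$. With $h=c_n^3$, it follows that
\[
s_i'(x_n)=\frac{s_i(x_n+h)-s_i(x_n-h)}{2h}+O(h^2)=O(c_n^6)\qquad(i\in I).
\]
Since $\xi$ is supported in $I\cup I'$, we get $(\xi\cdot s)'(x_n)=O(c_n^6)$. But the third identity gives $(\xi\cdot s)'(x_n)=2c_n^5+O(c_n^9)$. This is impossible for large $n$.
\end{proof}

For $m\ge3$, this datum satisfies every pointwise condition on Taylor series that is necessary for $C^m$ solvability, and it is not $C^m$ solvable. Together with part (a) and Theorem~\ref{thm:JL}, this proves the last assertion of Theorem~\ref{thm:class}.

\subsection{The number of nodes}

\begin{proof}[Proof of Theorem \ref{thm:nodes}]
Consider the constant-coefficient system
\[
0\le F_j,\qquad F_j\le g_j,\qquad F_j\le h_j\qquad(1\le j\le M),\qquad \sum_{j=1}^MF_j\ge p .
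\]
Let $\delta_n=c_n^2$ and $t_j=t-2j\delta_n$. The datum $f$ is given by
\[
g_j=\sum_nc_n\psi_nt_j^2,\qquad
h_j=\sum_nc_n\psi_n\bigl(t_j-\delta_n^{\,n}\phi(t_j/\delta_n)\bigr)^2,\qquad
p=\sum_nc_n\psi_n(\delta_n^2-t^2).
\]
These functions are smooth. Let $f^j$ be obtained from $f$ by replacing the single function $h_j$ with $g_j$. Since $t_j^2+t^2\ge2j^2\delta_n^2\ge\delta_n^2$, we have $g_j\ge p$. So $f^j$ has the smooth solution given by $F_j=g_j$ and $F_l=0$ for $l\ne j$.

The Taylor series of $f$ and $f^j$ agree at every point outside the set
\[
W_j=\bigcup_nB(x_n+2j\delta_n,\delta_n).
\]
The $M$ sets $W_j$ are pairwise disjoint, so any $M-1$ points miss one of them.

Suppose that $F$ is a $C^{2,1}$ solution for $f$. For each $j$ and $n$, the function $F_j\ge0$ vanishes where $t_j=0$ and where $t_j=\delta_n^{\,n}$. So $F_j'$ vanishes at both points, and $F_j''$ vanishes between them. These points are within $O(\delta_n)$ of $x_n$, so $F_j(x_n)=O(\delta_n^3)=O(c_n^6)$. This contradicts $\sum_jF_j(x_n)\ge p(x_n)=c_n^5$ for large $n$.
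\end{proof}

Finally, let $\Phi$ be any real function of $M-1$ nodes and of the Taylor series of the datum at those nodes. At each tuple of nodes, its value for $f$ equals its value for some $f^j$. So if $\Phi$ has nonnegative lower limits, or is locally bounded, for each of $f^1,\dots,f^M$, the same is true for $f$. No family of such conditions can characterize $C^m$ solvability of this system for any $m\ge3$.

\begin{thebibliography}{99}

\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F.~Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Fef} C.~Fefferman, Whitney's extension problem for $C^m$, \emph{Ann. of Math.} 164 (2006), 313--359.

\bibitem{FIL} C.~Fefferman, A.~Israel, and G.~K.~Luli, Finiteness principles for smooth selection, \emph{Geom. Funct. Anal.} 26 (2016), 422--477; arXiv:1511.04804.

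\bibitem{FL} C.~Fefferman and G.~K.~Luli, Solutions to a system of equations for $C^m$ functions, \emph{Rev. Mat. Iberoam.} 37 (2021); arXiv:1902.03691.

\bibitem{FNT} T.~Fritz, T.~Netzer, and A.~Thom, Spectrahedral containment and operator systems with finite-dimensional realization, arXiv:1609.07908.

\bibitem{HN} B.~Huber and T.~Netzer, A note on non-commutative polytopes and polyhedra, arXiv:1809.00476.

\bibitem{JL1} F.~Jiang and G.~K.~Luli, Smooth solutions to systems of linear inequalities on $\mathbb R$, arXiv:2606.22805.

\bibitem{JL2} F.~Jiang and G.~K.~Luli, Semialgebraic $C^m$ solutions to a univariate system of linear inequalities with Nash forcing, arXiv:2610.22772.

\bibitem{JLO} F.~Jiang, G.~K.~Luli, and K.~O'Neill, Smooth selection for infinite sets, \emph{Adv. Math.} 407 (2022), 108566; arXiv:2109.04905.

\bibitem{LO} G.~K.~Luli and K.~O'Neill, On $C^m$ solutions to systems of linear inequalities, arXiv:2303.14214.

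\bibitem{Michael} E.~Michael, Continuous selections.~I, \emph{Ann. of Math.} 63 (1956), 361--382.

\bibitem{NR} A.~Nagel and W.~Rudin, Riesz decompositions, \emph{Canad. J. Math.} 26 (1974), 753--760.

\bibitem{Schrijver} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Whitney} H.~Whitney, Differentiable functions defined in closed sets.~I, \emph{Trans. Amer. Math. Soc.} 36 (1934), 369--387.

\end{thebibliography}

\end{document}
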